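\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\p}{\partial}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\ull}{{\underline{L}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bc}{\mathbf{c}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Lorenz gauge asymptotics\\ for the Maxwell-Klein-Gordon system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Candy, Kauffman and Lindblad found the asymptotics of small solutions of the massless Maxwell-Klein-Gordon system in the Lorenz gauge, at null and at timelike infinity. They started from the gauge invariant decay estimates of Lindblad and Sterbenz. We give a short proof of their theorems, with the same rates and from the same starting point. The main observation is that the scalar wave equation for $x^\mu A_\mu$ determines the component $A_L$, and with it the phase correction, without any estimate for derivatives of the potential. The rest follows from transport equations along light rays and an exact formula for the retarded potential.
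\end{abstract}

\maketitle

\section{Introduction}

We consider the massless Maxwell-Klein-Gordon system on $\RR^{1+3}$,
\begin{equation}\label{eq:mkg}
D^\alpha D_\alpha\phi=0,\qquad \p^\beta F_{\alpha\beta}=J_\alpha .
\end{equation}
The unknowns are a complex function $\phi$ and a real one-form $A$, and
\[
D_\alpha=\p_\alpha+iA_\alpha,\qquad F_{\alpha\beta}=\p_\alpha A_\beta-\p_\beta A_\alpha,\qquad J_\alpha=\Im(\phi\overline{D_\alpha\phi}).
\]
The metric is $\operatorname{diag}(-1,1,1,1)$, with $x^0=t\ge0$ and $\Box=-\p_t^2+\Delta$. The conserved charge is $\bq=\int_{\RR^3}J_0\,dx$. We work in the Lorenz gauge, in which
\begin{equation}\label{eq:lorenz}
\p^\alpha A_\alpha=0,\qquad -\Box A_\alpha=J_\alpha .
\end{equation}
One prescribes
\begin{equation}\label{eq:data}
(\phi,D_0\phi)|_{t=0}=(\phi_0,\dot\phi_0),\qquad (A_j,\p_tA_j)|_{t=0}=(a_j,\dot a_j),\quad j=1,2,3,
\end{equation}
and the data $(a_0,\dot a_0)$ of $A_0$ are then fixed by the constraints
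\begin{equation}\label{eq:constraint}
-\Delta a_0=\Im(\phi_0\overline{\dot\phi_0})-\p^j\dot a_j,\qquad a_0\to0\ \text{ at infinity},\qquad \dot a_0=\p^ja_j .
\end{equation}

Write $x=r\omega$ with $\omega\in\Sp$. The null frame consists of $L=\p_t+\p_r$, $\ull=\p_t-\p_r$, and orthonormal vectors $S_1,S_2$ tangent to the spheres. Its Cartesian coefficients depend only on $\omega$; for example $L_\mu=(-1,\omega)$. We write $A_X=X^\mu A_\mu$ and $\lr{z}=(1+|z|^2)^{1/2}$.

\subsection{Results}
Global existence for \eqref{eq:mkg} is due to Eardley-Moncrief \cite{EM82} and, for finite energy data, to Klainerman-Machedon \cite{KM94}. Gauge invariant decay estimates for small data with charge were proved by Lindblad-Sterbenz \cite{LS06}; see also Bieri-Miao-Shahshahani \cite{BMS17} and, for large data, Yang-Yu \cite{YY18}. Using \cite{LS06}, Candy-Kauffman-Lindblad \cite{CKL19} obtained the asymptotics of $\phi$ and $A$ themselves. He \cite{He21} refined their description of $A$ and solved the problem backwards from infinity. Related scattering problems are treated in \cite{DMWY23,LSc23}, and the massive system in \cite{C23}.

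Here we give a new proof of the two main theorems of \cite{CKL19}. Let
\[
\|T\|_{H^{k,p}}^2=\sum_{|I|\le k}\int_{\RR^3}\lr{x}^{2p+2|I|}|\nabla^IT|^2\,dx,
\]
and put $\underline a=(a_1,a_2,a_3)$, $\underline{\dot a}=(\dot a_1,\dot a_2,\dot a_3)$. We assume that, for some $\frac12<s_0<\frac32$,
\begin{equation}\label{eq:small}
\|\underline a\|_{H^{k+1,s_0-1}}+\|\underline{\dot a}\|_{H^{k,s_0}}+\|\phi_0\|_{H^{k+1,s_0-1}}+\|\dot\phi_0\|_{H^{k,s_0}}\le\epsilon ,
\end{equation}
and we fix parameters
\begin{equation}\label{eq:param}
\tfrac12<s<1,\qquad \gamma>0,\qquad s+\gamma\le s_0,\qquad \sigma:=s+\gamma-\tfrac12\in(0,1).
\end{equation}
Implicit constants depend only on $k,s,\gamma$. Logarithmic losses are measured by
\[
S^0(t,r)=\frac{t+r}{r}\ln\frac{\lr{t+r}}{\lr{t-r}} .
\]

\subsubsection{Asymptotics at null infinity}
\begin{Theorem}\label{thm:null}
Suppose that $k\ge5$ and that \eqref{eq:small} and \eqref{eq:param} hold with $\epsilon$ small enough. Let $(A,\phi)$ be the global solution of \eqref{eq:mkg}--\eqref{eq:constraint}. Then for all $q\in\RR$ and $\omega\in\Sp$ the limits
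\[
\Phi_0(q,\omega)=\lim_{t\to\infty}\big(re^{i\frac{\bq}{4\pi}\ln(1+r)}\phi\big)\big(t,(t+q)\omega\big),\qquad
\mc A_{S_B}(q,\omega)=\lim_{t\to\infty}(rA_{S_B})\big(t,(t+q)\omega\big)
\]
exist, and $\Phi_0$ is $C^1$ in $q$. Define
\begin{equation}\label{eq:mod}
\mc J_\mu=L_\mu(\omega)\,\Im\big(\Phi_0\overline{\p_q\Phi_0}\big),\qquad
A^{mod}_\mu=A_\mu-\frac1{2r}\int_{r-t}^\infty\mc J_\mu(\eta,\omega)\ln\Big(\frac{\eta+t+r}{\eta+t-r}\Big)d\eta ,
\end{equation}
so that $\mc J_\ull=-2\Im(\Phi_0\overline{\p_q\Phi_0})$. Then $\mc A^0_\ull(q,\omega)=\lim_{t\to\infty}(rA^{mod}_\ull)(t,(t+q)\omega)$ also exists. For $r>t/2$ we have
\[
\big|re^{i\frac{\bq}{4\pi}\ln(1+r)}\phi-\Phi_0(r-t,\omega)\big|\lesssim\epsilon\lr{t+r}^{-\sigma}+\epsilon\frac{\lr{t-r}^{\frac32-s}}{\lr{t+r}}S^0\,\ind_{\{t>r\}}
\]
and
\[
\Big|rA_L-\frac{\bq}{4\pi}\Big|+\big|rA_{S_B}-\mc A_{S_B}(r-t,\omega)\big|+\big|rA^{mod}_\ull-\mc A^0_\ull(r-t,\omega)\big|
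\lesssim\epsilon\lr{t+r}^{-\sigma}+\epsilon^2\frac{\lr{t-r}}{\lr{t+r}}S^0\,\ind_{\{t>r\}} .
\]
\end{Theorem}

\subsubsection{Asymptotics at timelike infinity}
\begin{Theorem}\label{thm:int}
Under the same assumptions, for $|y|<1$,
\[
\lim_{t\to\infty}tA_\mu(t,ty)=\mc K_\mu(y):=\frac1{4\pi}\int_{-\infty}^\infty\int_{\Sp}\frac{\mc J_\mu(q,\omega)}{1-\lr{y,\omega}}\,dS(\omega)\,dq .
\]
More precisely, for $r<t$,
\begin{equation}\label{eq:int}
\big|tA_\mu(t,x)-\mc K_\mu(x/t)\big|\lesssim\epsilon^2\lr{t-r}^{1-2s}S^0+\epsilon|t-r|^{-\sigma}.
\end{equation}
\end{Theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{CKL19}, which assume $k\ge7$ and $s+\gamma<s_0$. As in that paper, global existence and gauge invariant decay are taken from \cite{LS06}. Apart from this we quote only classical linear facts, and no estimate proved in \cite{CKL19} is used.

\subsection{Outline of the paper}
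Section \ref{sec:steps} describes the argument and fixes notation. Section \ref{sec:gauge} states what we use from \cite{LS06}, and Section \ref{sec:data} checks that it applies to our data. Theorem \ref{thm:null} is proved in Sections \ref{sec:AL}--\ref{sec:rest}, and Theorem \ref{thm:int} in Section \ref{sec:int}. The two linear lemmas are proved in the appendix.

\section{The role of the charge and the key steps}\label{sec:steps}

\subsection{Key steps in the proof}
The phase correction for $\phi$ comes from the fact that $A_L\sim\bq/(4\pi r)$. The main task is to prove this with a good rate.

\textbf{Step 1.} The Lorenz condition gives the identities
\begin{equation}\label{eq:key}
-\Box(x^\mu A_\mu)=x^\mu J_\mu=\Im(\phi\overline{D_S\phi}),\qquad rA_L=x^\mu A_\mu+(r-t)A_0,
\end{equation}
where $S=x^\mu\p_\mu$. The source $x^\mu J_\mu$ is no larger than $|\phi|^2$ is expected to be, in spite of the weight. So the limit of $rA_L$, with its rate, follows from the basic pointwise estimate for the wave equation. In \cite{CKL19} one instead integrates a second order identity containing the angular Laplacian of $A_L$. That requires improved bounds for the Lie derivatives of the tangential components of $J$ and of $A$, and four vector fields applied to $A$. None of these is needed here.

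\textbf{Step 2.} We keep the equation for $r\phi$ in covariant form. One integration along incoming rays bounds $D_L(r\phi)$, and integration along outgoing rays gives the asymptotics of $\phi$ and $J$. The potential enters the rates only through Step 1.

\textbf{Step 3.} We treat the four Cartesian components of $A$ together, and contract with the frame at the end.

\textbf{Step 4.} In the interior we insert the asymptotics of $J$ into an exact formula for the retarded potential. This replaces the five intermediate approximations of \cite[Section 9]{CKL19} and the use there of \cite[Proposition 23]{L17}.

The ingredients have earlier sources. The function $x^\mu A_\mu$ appears in Staruszkiewicz's theory of the electric charge \cite{St89}. It is also used for massive Dirac fields, whose phase correction it governs \cite{FST97,H20,HIS24}. We have not seen it used to find $A_L$ at null infinity for \eqref{eq:mkg}. The covariant equation for $r\phi$ is standard, see for instance \cite{YY18}. The transport identity \eqref{eq:phase} appears in \cite[Section 7]{CKL19}, where it gives the weaker rate $\lr{t+r}^{1/2-s}$. The integration in Step 3 follows \cite{L17,CKL19}, and the subtraction of a Coulomb term follows \cite{LS06,CKL19}. The formula in Step 4 is from Lindblad \cite{L90,L17}, and the radial estimate deduced from it goes back to John \cite{J79}.

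\subsection{Notation and the choice of $s$}
Put $\bc=\bq/4\pi$, $\xi=t+r$ and $q=r-t$. In the coordinates $(\xi,q,\omega)$ we have $L=2\p_\xi$ and $\ull=-2\p_q$. The null asymptotics will be proved in
\[
\mc D=\{r\ge t/2,\ t+r\ge3\}=\{\xi\ge3,\ -\xi/3\le q\le\xi\},
\]
where $r\sim\xi\sim\lr\xi$. If $(\xi,q)\in\mc D$, then $\mc D$ contains the outgoing ray $[\xi,\infty)\times\{q\}$. It also contains the segment $\{\xi\}\times[q,\xi]$, which ends on $t=0$.

For fixed $\sigma$, the right hand sides in both theorems decrease as $s$ increases, and \eqref{eq:param} allows every $s$ with $\frac12<s<\min(1,\sigma+\frac12)$. By increasing $s$ and decreasing $\gamma$ we may therefore assume
\begin{equation}\label{eq:order}
0<s-\tfrac12<\sigma<2s-1<s<1 .
\end{equation}
In particular $h(q):=\lr q^{\sigma-2s}$ is integrable on $\RR$.

Let $\Lambda=\Lambda(\xi,q)=1+\ln(\lr\xi/\lr q)$. Then
\begin{equation}\label{eq:LS}
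\Lambda\le1+S^0,\qquad\text{and}\qquad \Lambda\le3S^0\quad\text{if }t\ge\max(1,r).
\end{equation}
Indeed, in the second case $S^0\ge\frac\xi r\int_t^{\xi}\lambda\lr\lambda^{-2}d\lambda\ge\xi^2\lr\xi^{-2}\ge\frac12$. All integrals of logarithms below are estimated using, for a small $\nu>0$,
\begin{equation}\label{eq:log}
\Lambda(\lambda,\eta)\lesssim_\nu\Lambda(\xi,q)\Big(\frac{\lr\lambda\lr q}{\lr\xi\lr\eta}\Big)^\nu,\qquad|\eta|\le|q|\le\xi\le\lambda .
\end{equation}

\section{The gauge invariant estimates}\label{sec:gauge}

Let $Z$ denote any of the vector fields $\p_\mu$, $\Omega_{\mu\nu}=x_\mu\p_\nu-x_\nu\p_\mu$ and $S$, and let $\Omega$ denote any spatial rotation $\Omega_{ij}$. Put
\[
w(q)=\lr q^{\frac12-s}\quad(q<0),\qquad w(q)=\lr q^{-\sigma}\quad(q\ge0).
\]
Thus $w\le\lr q^{\frac12-s}$ everywhere. The norm $H^{k,p}_{cov}$ is defined like $H^{k,p}$, with $\underline D=\nabla+i\underline a$ in place of $\nabla$. We use the following part of the result of Lindblad and Sterbenz. It is contained in \cite[Theorem 1.1]{LS06} and, for the derivatives, in \cite[Propositions 5.3 and 7.1, Theorem 8.1]{LS06}.

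\begin{Theorem}[\cite{LS06}]\label{thm:LS}
Let $k\ge5$, $\frac12<s<1$, $\gamma>0$ and $s+\gamma<\frac32$. Consider data $(E,H,\phi_0,\dot\phi_0)$ for the electric field, the magnetic field, $\phi$ and $D_0\phi$, with $H=\nabla\times\underline a$ and $\nabla\cdot E=\Im(\phi_0\overline{\dot\phi_0})$. Let $E^{df}$ be the divergence free part of $E$, and suppose that
\begin{equation}\label{eq:LSsmall}
\|E^{df}\|_{H^{k,s+\gamma}}+\|H\|_{H^{k,s+\gamma}}+\|\underline D\phi_0\|_{H^{k,s+\gamma}_{cov}}+\|\dot\phi_0\|_{H^{k,s+\gamma}_{cov}}\lesssim\epsilon .
\end{equation}
If $\epsilon$ is small enough, then \eqref{eq:mkg} has a global solution with these data, unique up to gauge, and
\begin{align}
\sum_{|I|\le3}|D_Z^I\phi|&\lesssim\epsilon\lr\xi^{-1}w(q),\label{eq:phi}\\
|F|+|\mc L_\Omega F|&\lesssim\epsilon\lr\xi^{-1}\lr q^{-1},\label{eq:F}\\
|F_{L\ull}|&\lesssim\epsilon\lr\xi^{-2}+\epsilon\lr\xi^{-1-s}\lr q^{-\frac12}.\label{eq:rho}
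\end{align}
\end{Theorem}

The vector fields $\lr q\p_\mu$, $\lr\xi L$ and $\lr\xi S_B$ are combinations of the $Z$ with bounded coefficients. Hence
\begin{equation}\label{eq:Z}
\lr q|Df|+\lr\xi\big(|D_Lf|+|D_{S_B}f|\big)\lesssim\sum_Z|D_Zf| .
\end{equation}

\begin{Proposition}\label{prop:J}
For the solution in Theorem \ref{thm:LS} we have
\begin{align}
\sum_{|I|\le2}|\Omega^IJ_\mu|&\lesssim\epsilon^2\lr\xi^{-2}\lr q^{-2s},\label{eq:J}\\
|x^\mu J_\mu|+\lr\xi\big(|J_L|+|J_{S_B}|\big)&\lesssim\epsilon^2\lr\xi^{-1-\sigma}h(q).\label{eq:Jgood}
\end{align}
\end{Proposition}

\begin{proof}
By \eqref{eq:Z} and \eqref{eq:phi}, the left side of \eqref{eq:Jgood} is
\[
\lesssim|\phi|\sum_Z|D_Z\phi|\lesssim\epsilon^2\lr\xi^{-2}\lr q^{1-2s}\le\epsilon^2\lr\xi^{-1-\sigma}h(q).
\]
For \eqref{eq:J}, the relation $[D_\alpha,D_\beta]=iF_{\alpha\beta}$ gives
\[
\mc L_\Omega\Im(f\overline{Dg})=\Im(D_\Omega f\,\overline{Dg})+\Im(f\,\overline{DD_\Omega g})-\Re(f\overline g)\,F(\Omega,\cdot).
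\]
Apply this at most twice. With $M=\sum_{|K|\le2}|D_\Omega^K\phi|$ we get, for $|I|\le2$,
\[
|\mc L_\Omega^IJ|\lesssim M\sum_{|K|\le2}|DD_\Omega^K\phi|+rM^2\sum_{|K|\le1}|\mc L^K_\Omega F|\lesssim\epsilon^2\lr\xi^{-2}\lr q^{-1}w^2 .
\]
Finally, $(\mc L_\Omega J)_\mu-\Omega J_\mu$ is a combination of the $J_\nu$ with constant coefficients.
\end{proof}

\section{Compatible data}\label{sec:data}

Let $E=\underline{\dot a}-\nabla a_0$ and $H=\nabla\times\underline a$. By \eqref{eq:constraint}, $\nabla\cdot E=\Im(\phi_0\overline{\dot\phi_0})$. Put $\tilde a_\mu=a_\mu-\delta_{\mu0}\,\bc\lr x^{-1}$.

\begin{Lemma}\label{lem:data}
If \eqref{eq:small} holds with $k\ge5$, then so does \eqref{eq:LSsmall}. Moreover $|\bc|\lesssim\epsilon^2$, and for $|I|\le2$,
\begin{equation}\label{eq:a}
|\Omega^I\tilde a_\mu|+\lr x\big(|\nabla\Omega^I\tilde a_\mu|+|\Omega^I\dot a_\mu|\big)\lesssim\epsilon\lr x^{-1-\sigma}.
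\end{equation}
\end{Lemma}

\begin{proof}
Sobolev's inequality, rescaled to dyadic annuli, gives
\begin{equation}\label{eq:sob}
|\nabla^j(\underline a,\phi_0)|\lesssim\epsilon\lr x^{-1-\sigma-j}\quad(j\le k-1),\qquad
|\nabla^j(\underline{\dot a},\dot\phi_0)|\lesssim\epsilon\lr x^{-2-\sigma-j}\quad(j\le k-2).
\end{equation}
This bounds $\bc$ and all terms of \eqref{eq:a} except those containing $\tilde a_0$. Let $f=-\Delta a_0$ and $g=\Omega^If$, so that $\Omega^Ia_0=(4\pi|x|)^{-1}*g$. By \eqref{eq:constraint} and \eqref{eq:sob}, $|g|\lesssim\epsilon\lr x^{-3-\sigma}$. Also $\int g$ equals $\bq$ if $|I|=0$, and vanishes otherwise. For $r\ge1$ and $j=0,1$,
\[
\Big|\nabla^j\!\int\Big(\frac1{|x-y|}-\frac1{|x|}\Big)g(y)\,dy\Big|
\lesssim\int_{|y|<\frac r2}\frac{|y||g|}{r^{2+j}}\,dy+\int_{|y|>\frac r2}\Big(\frac{|g|}{|x-y|^{1+j}}+\frac{|g|}{r^{1+j}}\Big)dy
\lesssim\frac{\epsilon}{r^{1+\sigma+j}} .
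\]
For $r\le1$ the convolution and its gradient are $O(\epsilon)$. This proves \eqref{eq:a}.

We turn to \eqref{eq:LSsmall}, in which the bound for $H$ is immediate. In the covariant norms, expand $\underline D=\nabla+i\underline a$. By \eqref{eq:sob} a factor $\underline a$ gains as much decay as a derivative. So each product is bounded by placing the factor that contains $\phi_0$ or $\dot\phi_0$ in weighted $L^2$, and the others in weighted $L^\infty$. The one exception is $\phi_0\nabla^k\underline a$, for which we exchange the roles.

Finally $E^{df}=P\underline{\dot a}$, where $P$ is the Leray projection. Let $p=s+\gamma<\frac32$. Since $\lr x^{2p}$ is an $A_2$ weight, the Calder\'on-Zygmund operator $P$ is bounded on $L^2(\lr x^{2p}dx)$, see \cite[Chapter V]{S93}. It commutes with $\mc L_\Gamma$ for $\Gamma\in\{\p_j,\Omega_{ij},x^j\p_j\}$, and $\|T\|_{H^{k,p}}\sim\sum_{|I|\le k}\|\lr x^p\mc L_\Gamma^IT\|_{L^2}$. Hence $P$ is bounded on $H^{k,p}$.
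\end{proof}

Theorem \ref{thm:LS} thus provides a global solution. Its conclusions are gauge invariant, and a gauge function solving a linear wave equation puts the solution in the form \eqref{eq:lorenz}--\eqref{eq:constraint}. From now on $(A,\phi)$ is this solution.

\section{Decay of the potential and the asymptotics for $A_L$}\label{sec:AL}

We remove the charge with the smooth radial free wave
\[
W=\frac{\lr{t+r}-\lr{t-r}}{2r},\qquad \p_tW=\frac1{2r}\Big(\frac\xi{\lr\xi}+\frac q{\lr q}\Big)=\frac1{2r}\int_{t-r}^{t+r}\frac{d\lambda}{\lr\lambda^3}.
\]
The data of $W$ are $(0,\lr x^{-1})$, and those of $\p_tW$ are $(\lr x^{-1},0)$. Therefore
\[
\tilde A_\mu=A_\mu-\delta_{\mu0}\,\bc\,\p_tW
\]
solves $-\Box\tilde A_\mu=J_\mu$ with data $(\tilde a_\mu,\dot a_\mu)$. Set
\[
b(\xi,q)=\frac{\Lambda}{\lr\xi}\big(\epsilon\lr q^{-\sigma}+\epsilon^2\ind_{\{q<0\}}\big),\qquad
\mc E(\xi,q)=\epsilon\lr\xi^{-\sigma}+\epsilon^2\frac{\lr q}{\lr\xi}\Lambda\,\ind_{\{q<0\}} .
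\]
By \eqref{eq:log}, $\Lambda(\xi,\eta)\lesssim(\lr\xi/\lr\eta)^\nu$ with $\nu<1-\sigma$, and $\int_q^0\Lambda(\xi,\eta)\,d\eta\lesssim\lr q\Lambda$ if $q<0$. Together with \eqref{eq:log} in the first variable, this gives in $\mc D$
\begin{equation}\label{eq:bE}
\lr q\,b(\xi,q)+\int_q^\xi b(\xi,\eta)\,d\eta+\int_\xi^\infty\mc E(\lambda,q)\frac{d\lambda}\lambda\lesssim\mc E(\xi,q).
\end{equation}

\begin{Proposition}\label{prop:A}
For $|I|\le2$ we have $|\Omega^I\tilde A_\mu|\lesssim b$.
\end{Proposition}

\begin{proof}
The rotations commute with $\Box$. Apply Lemma \ref{lem:decay}, with $\kappa=1+\sigma$ for the data \eqref{eq:a} and $\kappa=1$ for the source \eqref{eq:J}. This gives
\[
|\Omega^I\tilde A_\mu|\lesssim\frac{\epsilon}{\lr\xi\lr q^{\sigma}}+\frac{\epsilon^2\Lambda}{\lr\xi}\int_q^\infty\lr\eta^{-2s}d\eta .
\]
The integral is bounded, and for $q\ge0$ it is $\lesssim\lr q^{1-2s}\le\lr q^{-\sigma}$.
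\end{proof}

\begin{Proposition}\label{prop:AL}
In $\mc D$ we have $|rA_L-\bc|\lesssim\mc E$.
\end{Proposition}

\begin{proof}
Let $u=x^\mu A_\mu-\bc W$. By \eqref{eq:lorenz},
\[
-\Box u=-x^\mu\Box A_\mu-2\p^\mu A_\mu=x^\mu J_\mu,\qquad (u,\p_tu)|_{t=0}=(x^ja_j,\ \tilde a_0+x^j\dot a_j).
\]
In view of \eqref{eq:Jgood} and \eqref{eq:a}, Lemma \ref{lem:decay} with $\kappa=\sigma$ gives
\begin{equation}\label{eq:u}
|u|\lesssim\epsilon\lr\xi^{-\sigma}.
\end{equation}
Since $rA_L=rA_0+x^jA_j=x^\mu A_\mu+qA_0$, we have
\[
rA_L=u+q\tilde A_0+\bc\,(W+q\,\p_tW).
\]
Here $|q\tilde A_0|\lesssim\lr qb\lesssim\mc E$, and
\[
2r(W+q\,\p_tW)=\lr\xi+\frac{q\xi}{\lr\xi}-\frac1{\lr q}=\xi+q+O(1)=2r+O(1).\qedhere
\]
\end{proof}

\section{Asymptotics of the field and the current}\label{sec:phi}

Let $\psi=r\phi$, $\Theta=\bc\ln(1+r)$ and $\Psi=e^{i\Theta}\psi$. Throughout this section we work in $\mc D$. By \eqref{eq:phi} and \eqref{eq:Z},
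\begin{equation}\label{eq:psi}
|\psi|+\lr q\big(|D_\ull\psi|+|D_L\psi|\big)\lesssim\epsilon w(q).
\end{equation}
In polar coordinates the equation $D^\alpha D_\alpha\phi=0$ and the definition of the curvature read
\[
(D_LD_\ull+D_\ull D_L)\psi=\frac2r\sum_{i<j}D_{\Omega_{ij}}^2\phi,\qquad(D_LD_\ull-D_\ull D_L)\psi=iF_{L\ull}\psi .
\]
So \eqref{eq:phi} and \eqref{eq:rho} imply
\begin{equation}\label{eq:second}
|D_LD_\ull\psi|+|D_\ull D_L\psi|\lesssim\epsilon\xi^{-2}w(q)+\epsilon\xi^{-1-s}\lr q^{-s}.
\end{equation}
As $A$ is real, $\big|\ull|f|\big|\le|D_\ull f|$. We may therefore integrate \eqref{eq:second} along the incoming ray from $t=0$, where $q=\xi$ and $|D_L\psi|\lesssim\epsilon\xi^{-1-\sigma}$ by \eqref{eq:psi}. The last term in \eqref{eq:second} contributes $\epsilon\xi^{-2s}\le\epsilon\xi^{-1-\sigma}$, and we obtain
\begin{equation}\label{eq:DL}
|D_L\psi|\lesssim\epsilon\xi^{-1-\sigma}+\epsilon\xi^{-2}\lr q^{\frac32-s}\ind_{\{q<0\}} .
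\end{equation}

\begin{Proposition}\label{prop:phi}
As $\xi\to\infty$, $\Psi$ converges to a function $\Phi_0(q,\omega)$ that is $C^1$ in $q$, and $e^{i\Theta}D_\ull\psi\to-2\p_q\Phi_0$. In $\mc D$,
\begin{equation}\label{eq:Psi}
|\Psi-\Phi_0|\lesssim\epsilon\xi^{-\sigma}+\epsilon\xi^{-1}\lr q^{\frac32-s}\Lambda\,\ind_{\{q<0\}} .
\end{equation}
\end{Proposition}

\begin{proof}
For any function $f$,
\begin{equation}\label{eq:phase}
L(e^{i\Theta}f)=e^{i\Theta}\Big(D_Lf+i\Big(\frac{\bc}{1+r}-A_L\Big)f\Big),
\end{equation}
and $|\frac\bc{1+r}-A_L|\lesssim\mc E/\xi$ by Proposition \ref{prop:AL}. With $f=\psi$, the bounds \eqref{eq:psi} and \eqref{eq:DL} give
\[
|L\Psi|\lesssim\epsilon\xi^{-1-\sigma}+\epsilon\xi^{-2}\lr q^{\frac32-s}\Lambda\,\ind_{\{q<0\}} .
\]
Integrating from $\xi$ to $\infty$ yields the limit $\Phi_0$ and the bound \eqref{eq:Psi}.

Now take $f=D_\ull\psi$ and let $q$ range over a bounded set. By \eqref{eq:psi} and \eqref{eq:second}, the right side of \eqref{eq:phase} is $O(\xi^{-1-\sigma})$. So $e^{i\Theta}D_\ull\psi$ converges uniformly. We also have
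\[
-2\p_q\Psi=e^{i\Theta}D_\ull\psi+i(\ull\Theta-A_\ull)\Psi,
\]
and the last term is $O(\xi^{-1}\ln\xi)$ by Proposition \ref{prop:A}. Hence $\p_q\Psi$ converges uniformly as well, and its limit is $\p_q\Phi_0$.
\end{proof}

\begin{Proposition}\label{prop:Jas}
With $\mc J_\mu$ as in \eqref{eq:mod}, we have $|\mc J_\mu|\lesssim\epsilon^2\lr q^{-2s}$ and, in $\mc D$,
\begin{equation}\label{eq:Jas}
|r^2J_\mu-\mc J_\mu(q,\omega)|\lesssim\epsilon^2\xi^{-\sigma}h(q).
\end{equation}
\end{Proposition}

\begin{proof}
By Proposition \ref{prop:phi}, $r^2J_\ull=\Im(\psi\overline{D_\ull\psi})$ tends to $\mc J_\ull$. The rate is obtained without reference to the gauge: by \eqref{eq:psi}, \eqref{eq:second} and \eqref{eq:DL},
\begin{align*}
|L(r^2J_\ull)|&\le|D_L\psi||D_\ull\psi|+|\psi||D_LD_\ull\psi|\\
&\lesssim\epsilon^2\big(\xi^{-1-\sigma}\lr q^{-\frac12-s}+\xi^{-2}\lr q^{1-2s}+\xi^{-1-s}\lr q^{\frac12-2s}\big)\lesssim\epsilon^2\xi^{-1-\sigma}h(q).
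\end{align*}
The last step uses \eqref{eq:order} and $\lr q\lesssim\xi$. Integrating to infinity gives \eqref{eq:Jas} for the $\ull$ component. For the other components it is \eqref{eq:Jgood}, since $\mc J_L=\mc J_{S_B}=0$. The bound for $\mc J_\mu$ follows by letting $\xi\to\infty$ in \eqref{eq:J}.
\end{proof}

\section{Asymptotics for $A_{S_B}$ and $A_\ull$}\label{sec:rest}

\begin{Proposition}\label{prop:Amod}
As $\xi\to\infty$, $rA^{mod}_\mu$ converges to a function $\mc A_\mu(q,\omega)$, and $|rA_\mu^{mod}-\mc A_\mu|\lesssim\mc E$ in $\mc D$.
\end{Proposition}

\begin{proof}
Let $\Delta_\omega=\sum_{i<j}\Omega_{ij}^2$. Since $W$ is radial, \eqref{eq:lorenz} reads
\[
\ull L(rA_\mu)=rJ_\mu+r^{-1}\Delta_\omega\tilde A_\mu .
\]
On the other hand, \eqref{eq:mod} gives $L(rA_\mu-rA^{mod}_\mu)=\int_q^\infty\mc J_\mu(\eta,\omega)(\xi+\eta)^{-1}d\eta$. Integrate the first identity from $t=0$ along the incoming ray, on which $r=(\xi+\eta)/2$, and subtract the second. The result is
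\[
L(rA^{mod}_\mu)(\xi,q)=L(rA_\mu)(\xi,\xi)+\int_q^\xi\frac{r^2J_\mu-\mc J_\mu+\Delta_\omega\tilde A_\mu}{\xi+\eta}\,d\eta-\int_\xi^\infty\frac{\mc J_\mu}{\xi+\eta}\,d\eta .
\]
The first term is $O(\epsilon\xi^{-1-\sigma})$, by \eqref{eq:a} and $\p_r(r/\lr r)=\lr r^{-3}$. The second is $O(\mc E/\xi)$, by \eqref{eq:Jas}, Proposition \ref{prop:A} and \eqref{eq:bE}. The third is $O(\epsilon^2\xi^{-2s})$. Thus $|L(rA_\mu^{mod})|\lesssim\mc E/\xi$, and we integrate to infinity using \eqref{eq:bE}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:null}]
Contract Proposition \ref{prop:Amod} with $\ull^\mu$ and $S_B^\mu$. These are constant along outgoing rays, and $A^{mod}_{S_B}=A_{S_B}$. Together with Propositions \ref{prop:AL} and \ref{prop:phi} and with \eqref{eq:LS}, this gives all the limits, and the stated bounds in $\mc D$.

It remains to consider $r>t/2$ with $\xi<3$, where we need the bound $O(\epsilon)$. The functions $\Psi$, $rA_\mu$ and $rA_\mu^{mod}$ are $O(\epsilon)$ for $\xi\le3$, by \eqref{eq:phi}, Proposition \ref{prop:A} and the bound for $\mc J_\mu$. Since $(3,q)\in\mc D$, their limits at this value of $q$ are $O(\epsilon)$ too.
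\end{proof}

\section{Asymptotics in the interior}\label{sec:int}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Fix $(t,x)$ with $T=t-r>0$. We use the retarded potential $\mc R$ and the averages $\mc I_\kappa$ of the appendix. The function $\tilde A_\mu-\mc RJ_\mu$ is the free wave with data \eqref{eq:a}, and $\p_tW=\mc I_3\le\mc I_{1+\sigma}$ when $r<t$. Lemma \ref{lem:decay} therefore gives
\[
t|A_\mu-\mc RJ_\mu|\lesssim\epsilon t\,\mc I_{1+\sigma}\lesssim\epsilon T^{-\sigma}.
\]
It remains to compare $t\,\mc RJ_\mu$ with $\mc K_\mu(x/t)$. With $d=t-\lr{x,\omega}\ge T$, we have
\begin{equation}\label{eq:K}
\frac1t\mc K_\mu(x/t)=\frac1{4\pi}\int_\RR\int_{\Sp}\frac{\mc J_\mu(\eta,\omega)}{d}\,dS\,d\eta,\qquad
\int_{\Sp}\frac{dS}{d}=\frac{2\pi}r\int_T^{t+r}\frac{d\lambda}{\lambda}.
\end{equation}

Suppose first that $T\ge3$. By Lemma \ref{lem:formula}, $\mc RJ_\mu(t,x)$ involves only source points with $\xi\ge T$. Those among them with $|q|\le T/3$ lie in $\mc D$. Let $J'_\mu$ equal $r^{-2}\mc J_\mu(q,\omega)$ on $\{\xi\ge T,\ |q|\le T/3\}$, and zero elsewhere. By \eqref{eq:Jas} and \eqref{eq:J}, for $\xi\ge T$,
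\[
|J_\mu-J'_\mu|\lesssim\epsilon^2\lr\xi^{-2-\sigma}h(q)+\epsilon^2\lr\xi^{-2}\lr q^{-2s}\ind_{\{|q|>T/3\}} .
\]
So Lemma \ref{lem:decay} gives $|\mc R(J_\mu-J'_\mu)(t,x)|\lesssim\epsilon^2\mc I_{1+\sigma}+\epsilon^2T^{1-2s}\mc I_1$. For $J'_\mu$, Lemma \ref{lem:formula} gives exactly
\[
\mc RJ'_\mu(t,x)=\frac1{4\pi}\int_{|\eta|\le T/3}\int_{\Sp}\frac{\mc J_\mu(\eta,\omega)}{d+\eta}\,dS\,d\eta .
\]
The kernel here differs from $1/d$ by $O\big(\min(1,|\eta|/T)/d\big)$ for all $\eta\in\RR$. As $1<2s<2$, it follows from \eqref{eq:K} that
\[
\Big|\mc RJ'_\mu-\frac1t\mc K_\mu(x/t)\Big|\lesssim\epsilon^2\mc I_1\int_\RR\min\Big(1,\frac{|\eta|}T\Big)\frac{d\eta}{\lr\eta^{2s}}\lesssim\epsilon^2T^{1-2s}\mc I_1 .
\]
Since $t\,\mc I_1\lesssim\Lambda\le3S^0$, this proves \eqref{eq:int} for $T\ge3$.

If $T<3$, we bound the two terms separately. Lemma \ref{lem:decay} gives $t|\mc RJ_\mu|\lesssim\epsilon^2\Lambda$, and \eqref{eq:K} gives
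\[
|\mc K_\mu(x/t)|\lesssim\epsilon^2\Big(1+\ln\frac{t+r}T\Big)\le\epsilon^2\Big(\Lambda+\ln\frac{\lr T}T\Big).
\]
Both are $\lesssim\epsilon^2(S^0+T^{-\sigma})$ by \eqref{eq:LS}, which proves \eqref{eq:int}. Finally, along $x=ty$ we have $T\to\infty$ while $S^0$ stays bounded, and the limit follows.
\end{proof}

\begin{Remark}
On the axis, \eqref{eq:u} shows that $tA_0(t,0)\to\bc$. Comparing with $\mc K_0(0)$ gives $\bq=\int_\RR\int_{\Sp}\mc J_0\,dS\,dq$, the formula for the charge in terms of the radiation field that appears in \cite{He21}.
\end{Remark}

\section{Appendix: The linear estimates}

Let $G$ be locally bounded, and extend it by zero to negative times. The solution of $-\Box v=G$ with zero data is
\[
\mc RG(t,x)=\frac1{4\pi}\int_{\RR^3}\frac{G(t-|x-y|,y)}{|x-y|}\,dy .
\]

\begin{Lemma}\label{lem:formula}
We have
\begin{equation}\label{eq:formula}
\mc RG(t,x)=\frac1{4\pi}\int_{r-t}^\infty\int_{\Sp}\frac{\rho^2G(\rho-\eta,\rho\omega)}{t+\eta-\lr{x,\omega}}\,dS(\omega)\,d\eta,\qquad
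\rho=\frac{(t+\eta)^2-r^2}{2(t+\eta-\lr{x,\omega})} .
\end{equation}
At the source point $(\rho-\eta,\rho\omega)$ the coordinates $(\xi,q)$ take the values $(\lambda,\eta)$, where $\lambda=2\rho-\eta$. If this point has nonnegative time, then $\rho\le\lambda$ and $|t-r|\le\lambda\le t+r$.
\end{Lemma}

\begin{proof}
Write $y=\rho\omega$. For fixed $\omega\ne x/r$, replace $\rho$ by $\eta=\rho-t+|x-\rho\omega|$, which increases from $r-t$ to $\infty$. Squaring gives the formula for $\rho$, and
\[
\frac{d\eta}{d\rho}=\frac{|x-y|+\rho-\lr{x,\omega}}{|x-y|}=\frac{t+\eta-\lr{x,\omega}}{|x-y|}
\]
gives \eqref{eq:formula}. As $\lr{x,\omega}$ runs from $-r$ to $r$, $\lambda$ runs from $t-r$ to $t+r$. If $\rho-\eta\ge0$, then also $\lambda\ge\rho\ge\eta\ge r-t$.
\end{proof}

For $\kappa>0$, let $\mc I_\kappa$ be the mean value of $\lr\lambda^{-\kappa}$ over $[|q|,\xi]$, an interval of length $2\min(t,r)$. If $|q|\ge\xi/2$ or $\xi\le1$, then $\lr\lambda\sim\lr\xi$ on this interval. Otherwise its length is comparable to $\lr\xi$. In both cases
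\begin{equation}\label{eq:I}
\mc I_\sigma\lesssim\lr\xi^{-\sigma},\qquad\mc I_1\lesssim\Lambda\lr\xi^{-1},\qquad\mc I_{1+\sigma}\lesssim\lr\xi^{-1}\lr q^{-\sigma}.
\end{equation}

\begin{Lemma}\label{lem:decay}
Let $-\Box v=G$. Suppose that $|v|+\lr x|\p v|\le M\lr x^{-\kappa}$ at $t=0$, and that $|G|\le\lr\xi^{-1-\kappa}n(q)$. Then
\[
|v|\lesssim\mc I_\kappa\Big(M+\int_q^\infty n(\eta)\,d\eta\Big),
\]
with $\mc I_\kappa$ bounded as in \eqref{eq:I}.
\end{Lemma}

\begin{proof}
By continuity we may assume $t,r>0$. By Kirchhoff's formula, the free wave $v-\mc RG$ is bounded by a constant times
\[
M\lr\xi\int_{\Sp}\frac{dS(\omega)}{\lr{x+t\omega}^{1+\kappa}}=\frac{2\pi M\lr\xi}{rt}\int_{|q|}^\xi\frac{\lambda\,d\lambda}{\lr\lambda^{1+\kappa}}
\le\frac{2\pi M\xi}{rt}\int_{|q|}^\xi\frac{d\lambda}{\lr\lambda^{\kappa}}\lesssim M\mc I_\kappa .
\]
In \eqref{eq:formula}, fix $\eta$ and use $z=\lr{x,\omega}$ and the azimuth $\varphi$ as coordinates on $\Sp$. Then $dS=r^{-1}dz\,d\varphi$ and $dz/(t+\eta-z)=d\rho/\rho=d\lambda/(2\rho)$. Hence
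\[
|\mc RG|\le\frac1{4r}\int_q^\infty\int_{|q|}^\xi\frac{\lambda\,n(\eta)}{\lr\lambda^{1+\kappa}}\,d\lambda\,d\eta\le\frac12\,\mc I_\kappa\int_q^\infty n(\eta)\,d\eta .\qedhere
\]
\end{proof}

\end{document}
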